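# A Short Proof of Asymptotic Normality for the MDD-Based Test in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Yao and Shao (2018) test whether the mean of a response depends on any one of many covariates by summing marginal martingale difference divergences. Their main theorem says that the standardized sum is asymptotically normal under the null. We give a short, self-contained proof under the same conditions. An exact identity splits the statistic into three orthogonal sums. Two are negligible by a second moment bound, and the third is handled by adding one observation at a time to its characteristic function. Neither the Hoeffding projections of the fourth-order kernel nor a martingale central limit theorem is needed. The same orthogonality gives ratio consistency of the variance estimator without further assumptions. We also show that one of the original conditions is redundant.

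## 1. Introduction

Before fitting a regression with many covariates, one would like to know whether any of them affects the mean of the response. For $Y\in\mathbb R$ and $X=(x_1,\dots,x_p)^T$, Zhang, Yao and Shao (2018), ZYS hereafter, consider the hypothesis

$$H_0':\quad \mathbb E[Y\mid x_j]=\mathbb E[Y]\quad\text{almost surely, for all }1\le j\le p.$$

Their statistic adds up unbiased estimates of the $p$ squared marginal martingale difference divergences (MDD) [Shao and Zhang (2014)]. Their Theorem 2.1 shows that it has a normal null limit, with no explicit restriction on the growth of $p$.

The original proof has two stages. The first writes the statistic as a $U$-statistic with a symmetrized kernel of order four, computes the four conditional expectations of that kernel, and bounds their variances. The second applies a martingale central limit theorem [Hall and Heyde (1980)] to the leading term. This requires a Lindeberg condition and the covariances between conditional variances at different times. Gao et al. (2021) follow the same plan for distance covariance.

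In this paper we replace each stage by a direct calculation. For the first, we observe that the statistic is unchanged when the distances are replaced by their population-centered versions. After this replacement, every summand has mean zero in each observation that it involves. The statistic is then already in orthogonal form, and there is nothing to project. For the second, we observe that each conditional variance concentrates on its own. Taylor's formula therefore gives a scalar recursion for the characteristic function, and one elementary moment formula bounds its error. The only substantial result we quote is Lévy's continuity theorem.

The ingredients have a history. The basic properties of $\mathcal U$-centering are due to Székely and Rizzo (2014), and Zhang (2026) develops its interpretation as a least-squares projection. With uncentered kernels, the three-sum formula (3) below appears in Song et al. (2012), in the supplement of ZYS and in Zhang (2026). An expanded form of (A.1) is also in that supplement, where it is used for the bootstrap and the variance estimator. Lee and Zhang (2026) use an exact centering identity for a residual-based MDD test in fixed dimension. The orthogonality of degenerate terms goes back to Hoeffding (1948).

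Normal limits for degenerate $U$-statistics of order two are due to Hall (1984) and de Jong (1987); Hall's fourth moment condition is stronger than the one used here. Döbler and Peccati (2019) obtain quantitative versions through exchangeable pairs and a product formula. Huang et al. (2023) use spectral truncation and Lindeberg replacement to approximate such statistics by Gaussian quadratic forms. The step-by-step comparison of characteristic functions that we use is a classical device for dependent sums [Bernstein (1927); Lévy (1935)]. Our contribution is the short route through these ideas, together with a proof of variance consistency under the stated conditions alone and Proposition 2.2.

Section 2 states the results and Section 3 concludes. All proofs are in the Technical Appendix, where Sections A.1–A.3 form the complete proof of the main theorem.

## 2. Conditional mean dependence testing

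Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $Z=(X,Y)$, where $n\ge4$. Let $Z'$ and $Z''$ be further independent copies. Both $p$ and the law of $Z$ may depend on $n$, and limits are taken as $n\to\infty$. We assume $\mathbb EY^2<\infty$ and $\mathbb E\|X\|_1<\infty$, where $\|a\|_1=\sum_j|a_j|$. These follow from the second moment assumptions of ZYS. We write $(n)_r=n!/(n-r)!$, and $\sum^*$ denotes a sum in which all the indices in the summand are distinct.

### 2.1. The unbiased estimator

For a symmetric array $M=(M_{ij})_{i\ne j}$, put $M_{i\cdot}=\sum_{l\ne i}M_{il}$ and $M_{\cdot\cdot}=\sum_iM_{i\cdot}$. Its $\mathcal U$-centered version is

$$\widetilde M_{ij}=M_{ij}-\frac{M_{i\cdot}+M_{j\cdot}}{n-2}+\frac{M_{\cdot\cdot}}{(n-1)(n-2)},\qquad i\neq j.\tag{1}$$

Let $A_{kl}=\|X_k-X_l\|_1$ and $B_{kl}=(Y_k-Y_l)^2/2$. Since (1) is linear in $M$, the sum of the marginal estimators of ZYS is

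$$\mathcal M_n:=\sum_{j=1}^pMDD_n(Y|x_j)^2=\frac1{n(n-3)}\sum_{k\ne l}\widetilde A_{kl}\widetilde B_{kl}.\tag{2}$$

Define $\varepsilon=Y-\mathbb EY$ and $\varepsilon_i=Y_i-\mathbb EY$. For $a,b\in\mathbb R^p$, let

$$U(a,b)=\mathbb E\|a-X\|_1+\mathbb E\|X-b\|_1-\|a-b\|_1-\mathbb E\|X-X'\|_1,$$

and write $U_{ij}=U(X_i,X_j)$. ZYS denote this kernel by $\widetilde U$; here the tilde is reserved for (1).

**Proposition 2.1.** *Whether or not $H_0'$ holds,*

$$\mathcal M_n=\frac1{(n)_2}\sum\nolimits^*U_{ij}\varepsilon_i\varepsilon_j-\frac2{(n)_3}\sum\nolimits^*U_{ij}\varepsilon_i\varepsilon_k+\frac1{(n)_4}\sum\nolimits^*U_{ij}\varepsilon_k\varepsilon_l.\tag{3}$$

### 2.2. The MDD-based test

Let $H(Z,Z')=U(X,X')\varepsilon\varepsilon'$ and $H_{ij}=H(Z_i,Z_j)$, and suppose that $\mathcal S^2=\mathbb EH_{12}^2\in(0,\infty)$. The infeasible test statistic is

$$\breve T_n=\binom n2^{1/2}\frac{\mathcal M_n}{\mathcal S}=\frac{J_{n,1}+J_{n,2}}{\mathcal S},\qquad J_{n,1}=\binom n2^{-1/2}\sum_{i<j}H_{ij}.$$

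Thus $J_{n,1}$ is $\binom n2^{1/2}$ times the first term of (3), and $J_{n,2}$ is $\binom n2^{1/2}$ times the other two.

With $G(Z,Z')=\mathbb E[H(Z,Z'')H(Z',Z'')\mid Z,Z']$, define

$$\alpha=\frac{\mathbb E[G(Z,Z')^2]}{\mathcal S^4},\qquad \beta=\frac{\mathbb E[H_{13}^2H_{23}^2]}{\mathcal S^4},\qquad\gamma=\frac{\mathbb E[H_{12}^4]}{\mathcal S^4}.$$

The second moments of the three kinds of summand in (3) are

$$s_2=\mathbb E[(U_{12}\varepsilon_1\varepsilon_2)^2]=\mathcal S^2,\qquad s_3=\mathbb E[(U_{12}\varepsilon_1\varepsilon_3)^2],\qquad s_4=\mathbb E[(U_{12}\varepsilon_3\varepsilon_4)^2].$$

We consider the conditions

$$\delta_n:=\alpha+\beta/n+\gamma/n^2\to0,\tag{C1}$$

$$s_3=o(n\mathcal S^2),\tag{C2}$$

$$s_4=o(n^2\mathcal S^2).\tag{C3}$$

These are exactly Conditions (8), (10) and (11) of ZYS, in the numbering of arXiv:1701.08697. There $s_4$ is written as $\operatorname{var}(Y)^2\sum_{j,j'}dcov(x_j,x_{j'})^2$; the double sum equals $\mathbb EU_{12}^2$.

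**Theorem 2.1** (ZYS, Theorem 2.1). *Under $H_0'$ and (C1), $J_{n,1}/\mathcal S\to^dN(0,1)$. If (C2) and (C3) also hold, then $J_{n,2}/\mathcal S=o_p(1)$, and hence $\breve T_n\to^dN(0,1)$.*

The feasible statistic $T_n$ replaces $\mathcal S$ by $\hat{\mathcal S}$, where

$$\hat{\mathcal S}^2=\frac1{c_n}\binom n2^{-1}\sum_{k<l}\widetilde A_{kl}^2\widetilde B_{kl}^2.$$

Here $c_n$ is the deterministic finite sample correction of ZYS. We use only that $c_n\to1$.

**Theorem 2.2** (ZYS, Theorem 2.2). *Under $H_0'$ and (C1)–(C3), $\hat{\mathcal S}^2/\mathcal S^2\to^p1$, and hence $T_n\to^dN(0,1)$.*

**Remark 2.1.** The supplement of ZYS carries out the proof of Theorem 2.2 under bounds on the conditional moments of $Y$ given $X$, which it notes can be relaxed, and under a fourth moment condition on $U$. Neither is used here.

### 2.3. Further remarks on the conditions

The next result is not needed for the two theorems. It identifies what is required to control the remainder.

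**Proposition 2.2.**

*(i) We have $s_3^2\le s_2s_4<\infty$. Hence (C3) implies (C2), and (C2) may be deleted from both theorems.*

*(ii) Under $H_0'$, $\mathbb EJ_{n,2}^2/\mathcal S^2\to0$ if and only if (C3) holds.*

## 3. Conclusion

The null limit of the MDD-based test follows from an algebraic identity, an orthogonality relation and a one-step recursion. The null hypothesis enters only through (A.2) below, so neither homoscedasticity nor the joint hypothesis $\mathbb E[Y|X]=\mathbb EY$ is involved. The argument of Section A.3 applies unchanged to any symmetric degenerate kernel. We have not revisited the results of ZYS on the wild bootstrap, local alternatives or conditional quantiles.

## A. Technical Appendix

In Sections A.2–A.4, $n$ is taken large enough that the moments in the assumed conditions are finite.

### A.1. Representation of the estimator

*Proof of Proposition 2.1.* We first note that $\mathcal U$-centering is a sum of double differences:

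$$\widetilde M_{ij}=\frac1{(n-1)(n-2)}\sum_{k,l}\nolimits^*\,(M_{ij}-M_{il}-M_{kj}+M_{kl}),\tag{A.1}$$

where $k\ne l$ range outside $\{i,j\}$. Indeed, the sum equals

$$(n-2)(n-3)M_{ij}-(n-3)(M_{i\cdot}+M_{j\cdot}-2M_{ij})+(M_{\cdot\cdot}-2M_{i\cdot}-2M_{j\cdot}+2M_{ij}),$$

which is $(n-1)(n-2)$ times (1).

Call an array *additive* if it has the form $g_i+g_j$. Its double differences vanish, so $\mathcal U$-centering sends it to zero. Also, every row of $\widetilde M$ sums to zero, because the summand in (A.1) changes sign when $j$ and $l$ are exchanged. Hence $\widetilde M$ is orthogonal to every additive array.

Put $V_{ij}=\varepsilon_i\varepsilon_j$. The arrays $A+U$, $B+V$ and $\widetilde U-U$ are additive. Therefore $\widetilde A=-\widetilde U$, $\widetilde B=-\widetilde V$, and

$$\sum_{i\ne j}\widetilde A_{ij}\widetilde B_{ij}=\sum_{i\ne j}U_{ij}\widetilde V_{ij}.$$

Applying (A.1) to $V$ and substituting in (2) gives

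$$\mathcal M_n=\frac1{(n)_4}\sum\nolimits^*U_{ij}(\varepsilon_i-\varepsilon_k)(\varepsilon_j-\varepsilon_l).$$

Expanding the product yields (3). ◇

### A.2. The remainder term

Under $H_0'$, for every $a\in\mathbb R^p$,

$$\mathbb E[\varepsilon]=\mathbb E[U(a,X)]=\mathbb E[U(a,X)\varepsilon]=0.\tag{A.2}$$

The first two expectations vanish by definition. For the third, write $U(a,X)=\sum_jf_j(x_j)$, where each $f_j$ is bounded by the triangle inequality, and use $\mathbb E[\varepsilon\mid x_j]=0$.

For $q=(i,j,k,l)$ with $i\ne j$ and $k\ne l$, call $m_q=U_{ij}\varepsilon_k\varepsilon_l$ a *monomial*. Its *support* is the set $\{i,j,k,l\}$, of size $|q|\in\{2,3,4\}$. By the symmetry of $U$, we have $\mathbb Em_q^2=s_{|q|}$.

**Lemma A.1.** *Under $H_0'$, monomials with different supports are orthogonal, and for any real weights $w_q$,*

$$\mathbb E\Big(\sum_qw_qm_q\Big)^2\le24\sum_qw_q^2s_{|q|}.$$

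*Proof.* Let $r$ belong to the support of $m_q$, and fix all observations other than $Z_r$. Then $m_q$ is a constant multiple of $\varepsilon_r$, $U(a,X_r)$ or $U(a,X_r)\varepsilon_r$, for some $a$. By (A.2), it integrates to zero over $Z_r$. If two supports differ, some $r$ lies in only one of them, and orthogonality follows.

A support of size 2, 3 or 4 is shared by 4, 24 or 24 quadruples, respectively. Apply the Cauchy–Schwarz inequality within each support. ◇

Applied to the last two terms of (3), the lemma gives

$$\mathbb EJ_{n,2}^2\le24\binom n2\Big\{\frac{4s_3}{(n)_3}+\frac{s_4}{(n)_4}\Big\}=\frac{48s_3}{n-2}+\frac{12s_4}{(n-2)(n-3)}.\tag{A.3}$$

This is $o(\mathcal S^2)$ under (C2) and (C3), so $J_{n,2}/\mathcal S=o_p(1)$.

### A.3. Asymptotic normality of the leading term

Dividing $H$ by $\mathcal S$, we may assume that $\mathcal S=1$. By (A.2), $\mathbb EH(z,Z)=0$ for every $z$. For $1\le k<n$, let $\mathcal F_k=\sigma(Z_1,\dots,Z_k)$ and

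$$D_k=\sum_{i\le k}H_{i,k+1},\qquad Q_k=\mathbb E[D_k^2\mid\mathcal F_k].$$

Then $\mathbb E[D_k\mid\mathcal F_k]=0$ and $\mathbb EQ_k=\mathbb ED_k^2=k$.

**Step 1: Moments.** For i.i.d. centered pairs $(\xi_i,\eta_i)$ with finite fourth moments,

$$\mathbb E\Big[\Big(\sum_{i\le k}\xi_i\Big)^2\Big(\sum_{i\le k}\eta_i\Big)^2\Big]=k\,\mathbb E[\xi_1^2\eta_1^2]+k(k-1)\big\{\mathbb E\xi_1^2\,\mathbb E\eta_1^2+2(\mathbb E[\xi_1\eta_1])^2\big\},$$

since a term vanishes whenever some index occurs in it only once.

Take $Z,Z'$ independent of the sample. Apply this formula conditionally on them and then average, with two choices of the pairs.

- With $\xi_i=\eta_i=H(Z_i,Z)$, it gives $\mathbb ED_k^4=k\gamma+3k(k-1)\beta\le3n^3\delta_n$.
- With $\xi_i=H(Z_i,Z)$ and $\eta_i=H(Z_i,Z')$, the two squared sums are independent given $\mathcal F_k$, each with conditional mean $Q_k$. So it gives $\mathbb EQ_k^2=k\beta+k(k-1)(1+2\alpha)\le k^2+2n^2\delta_n$.

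By the Cauchy–Schwarz inequality,

$$\mathbb E|Q_k-k|\le n\sqrt{2\delta_n},\qquad\mathbb E|D_k|^3\le(\mathbb ED_k^2\,\mathbb ED_k^4)^{1/2}\le n^2\sqrt{3\delta_n}.\tag{A.4}$$

**Step 2: Recursion.** Fix $t\in\mathbb R$ and put $u=t\binom n2^{-1/2}$, so that $|u|\le2|t|/n$. With $\imath=\sqrt{-1}$, let

$$\phi_k=\mathbb E\exp\Big(\imath u\sum_{i<j\le k}H_{ij}\Big).$$

Thus $\phi_1=1$ and $\phi_n=\mathbb Ee^{\imath tJ_{n,1}}$. By Taylor's formula, $\mathbb E[e^{\imath uD_k}\mid\mathcal F_k]$ is within $|u|^3\,\mathbb E[|D_k|^3\mid\mathcal F_k]/6$ of $1-u^2Q_k/2$. Likewise, $e^{-ku^2/2}$ is within $k^2u^4/8$ of $1-ku^2/2$. Conditioning on $\mathcal F_k$ and using (A.4), we obtain

$$\begin{aligned}|\phi_{k+1}-e^{-ku^2/2}\phi_k|&\le\frac{u^2}2\mathbb E|Q_k-k|+\frac{|u|^3}6\mathbb E|D_k|^3+\frac{k^2u^4}8\\&\le\frac1n\Big\{3(t^2+|t|^3)\sqrt{\delta_n}+\frac{2t^4}n\Big\}.\end{aligned}$$

The multipliers $e^{-ku^2/2}$ are at most one, and their product over $1\le k<n$ is $e^{-t^2/2}$. Iterating therefore gives

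$$\big|\mathbb Ee^{\imath tJ_{n,1}}-e^{-t^2/2}\big|\le3(t^2+|t|^3)\sqrt{\delta_n}+\frac{2t^4}n.\tag{A.5}$$

Under (C1), the right side tends to zero for every $t$. By Lévy's continuity theorem, $J_{n,1}/\mathcal S\to^dN(0,1)$. Together with (A.3), this proves Theorem 2.1. ◇

### A.4. Consistency of the variance estimator

*Proof of Theorem 2.2.* Let $d_{kl}=\widetilde A_{kl}\widetilde B_{kl}=\widetilde U_{kl}\widetilde V_{kl}$ and $\rho_n=(n-3)/(n-1)$.

In the expression (A.1) for $\widetilde M_{12}$, the entry $M_{12}$ has coefficient $\rho_n$. An entry with one or two indices outside $\{1,2\}$ has coefficient $O(n^{-1})$ or $O(n^{-2})$, respectively. Hence $d_{12}-\rho_n^2H_{12}$ is a linear combination of monomials whose supports have $r$ points outside $\{1,2\}$, with $1\le r\le4$.

For each $r$ there are $O(n^r)$ such monomials. Each has coefficient $O(n^{-r})$ and support of size at most $r+2$. Lemma A.1 and $1-\rho_n^2=O(n^{-1})$ now give, for an absolute constant $C$,

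$$\mathbb E(d_{12}-H_{12})^2\le C\Big(\frac{s_2+s_3}n+\frac{s_4}{n^2}\Big)=o(\mathcal S^2).$$

Write $\|M\|^2=\binom n2^{-1}\sum_{k<l}M_{kl}^2$, so that $\sqrt{c_n}\,\hat{\mathcal S}=\|d\|$. By exchangeability, $\mathbb E\|d-H\|^2=o(\mathcal S^2)$. The triangle inequality then gives $\|d\|=\|H\|+o_p(\mathcal S)$.

Finally, $\|H\|^2/\mathcal S^2$ has mean one. Terms indexed by disjoint pairs are independent, so its variance is at most

$$\binom n2^{-1}\{\gamma+2(n-2)\beta\}\le8\delta_n\to0.$$

Thus $\hat{\mathcal S}/\mathcal S\to^p1$, and the limit of $T_n$ follows from Theorem 2.1. ◇

### A.5. Conditions on the remainder

*Proof of Proposition 2.2.* (i) We use the standard Hilbert space embedding of distances; see Lyons (2013). Let $F_j$ be the distribution function of $x_j$. For $a\in\mathbb R^p$, define $\psi_a\in L^2(\{1,\dots,p\}\times\mathbb R)$ by

$$\psi_a(j,t)=\sqrt2\,\big(\mathbf 1\{a_j\le t\}-F_j(t)\big).$$

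Then $\|\psi_a-\psi_b\|^2=2\|a-b\|_1$, $\mathbb E\psi_X=0$ and $\mathbb E\|\psi_X\|^2=\mathbb E\|X-X'\|_1<\infty$. Substituting into the definition of $U$ gives $U(a,b)=\langle\psi_a,\psi_b\rangle$.

For bounded measurable $f$, put $C_f=\mathbb E[f(\varepsilon)\,\psi_X\otimes\psi_X]$. By independence,

$$\mathbb E[U_{12}^2f(\varepsilon_1)g(\varepsilon_2)]=\langle C_f,C_g\rangle.$$

In particular, $\mathbb EU_{12}^2=\|C_1\|^2<\infty$, so $s_4<\infty$. Apply the Cauchy–Schwarz inequality with $f(e)=\min(e^2,K)$ and $g=1$, and let $K\to\infty$. Monotone convergence gives

$$(\mathbb E[U_{12}^2\varepsilon_1^2])^2\le s_2\,\mathbb EU_{12}^2.$$

Multiplying by $\operatorname{var}(Y)^2$ yields $s_3^2\le s_2s_4$. Hence $s_3/(n\mathcal S^2)\le\{s_4/(n^2\mathcal S^2)\}^{1/2}$.

(ii) Sufficiency follows from (i) and (A.3). For necessity, consider two monomials $U_{ij}\varepsilon_k\varepsilon_l$ and $U_{i'j'}\varepsilon_{k'}\varepsilon_{l'}$ with the same support of size four. If $\{i,j\}\ne\{i',j'\}$, we may assume that $i\in\{k',l'\}$. Then $Z_i$ enters their product only through $U_{ij}\varepsilon_i$, so the product has mean zero by (A.2). If $\{i,j\}=\{i',j'\}$, the two monomials coincide, and this happens for four choices of $(i',j',k',l')$.

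By Lemma A.1, the last term of (3) therefore has second moment $4s_4/(n)_4$ and is orthogonal to the middle term. Consequently,

$$\mathbb EJ_{n,2}^2\ge\frac{2s_4}{(n-2)(n-3)},$$

which shows that (C3) is necessary. ◇
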